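# Surface order large deviations for $\phi^4_3$ from correlation inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Chandra, Gunaratnam and Weber that the magnetisation of low temperature $\phi^4_3$ satisfies a large deviation bound of surface order. The rate improves from $\sqrt\beta$ to $\beta$. Griffiths' inequality and Gaussian domination reduce the contour bounds to the leading behaviour of two one-point functions. We find this behaviour by comparison with a weakly coupled single-well model. Neither a low temperature expansion nor chessboard estimates are needed.

## 1 Introduction

Let $\mathbb T_N=(\mathbb R/N\mathbb Z)^3$, and let $\nu_{\beta,N}$ be the $\phi^4_3$ measure described formally by
$$d\nu_{\beta,N}(\phi)\propto\exp\Big(-\int_{\mathbb T_N}\frac1\beta(\phi^2-\beta)^2+\frac12|\nabla\phi|^2\,dx\Big)\prod_x d\phi(x).$$
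Its definition requires renormalisation and involves an auxiliary mass parameter $\eta>0$ (see Section 2). This paper concerns the probability that the average magnetisation
$$\mathfrak m_N=N^{-3}\int_{\mathbb T_N}\phi\,dx$$
falls between the two wells at $\pm\sqrt\beta$.

The construction of the model goes back to Glimm and Jaffe [GJ73]. Phase transition was proved in two dimensions by Glimm, Jaffe and Spencer [GJS75], with a Peierls argument for block averages. In three dimensions it was proved by Fröhlich, Simon and Spencer [FSS76], with infrared bounds.

Chandra, Gunaratnam and Weber [CGW22] carried the Peierls argument over to three dimensions. They performed a low temperature expansion inside the stochastic control problem of Barashkov and Gubinelli [BG20] and localised the resulting bounds by chessboard estimates. They then treated small and large contours separately, following [BIV00]. Their main theorem is the following estimate, with $-C(\zeta,\eta)\sqrt\beta$ on the right and for dyadic $N>N_0(\zeta)$.

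**Theorem 1.1.** *For every $\eta>0$ and $\zeta\in(0,1)$ there is $\beta_0=\beta_0(\zeta,\eta)\ge1$ such that, for all $\beta>\beta_0$ and all dyadic $N\ge4$,*
$$\frac1{N^2}\log\nu_{\beta,N}\big(|\mathfrak m_N|<\zeta\sqrt\beta\big)\le-2^{-20}(1-\zeta)^3\beta .$$

*Proof.* See Section 3.4. ∎

We work on a lattice, uniformly in its mesh. The proof has three steps.

1. We tilt the measure strongly enough that errors of size $o(\beta)$ per block are harmless. Correlation inequalities then reduce the contour bounds to the leading behaviour of $\langle\phi\rangle$ and $\langle{:}\phi^2{:}\rangle$.
2. To find this behaviour we add $r\int(\phi-q)^2$ to the Hamiltonian. For large $r$ the result is a weakly coupled single-well model in a magnetic field. The GHS inequality and convexity in $r$ carry information back to $r=0$.
3. One exponential moment handles contours of all sizes together.

These steps use only five classical inequalities for finite spin systems and standard bounds on the lattice Green function.

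Several ingredients are borrowed.

- The block observables are those of [GJS75, CGW22].
- Deducing order from a large value of $\langle{:}\phi^2{:}\rangle$ is the strategy of [FSS76]. Bricmont and Fontaine [BF82] estimated contours by infrared bounds.
- Lemma 4.1 and its proof are due to Brydges, Fröhlich and Sokal [BFS83b]. See [BD24] for a version on the torus.
- The use of Lee–Yang zeros follows Newman [N75]. Reading GHS as a Burgers-type differential inequality is also an idea of Newman; compare [ABF87].
- The last step is related to the surface order estimates for percolation in [DP96].

The measure in [CGW22] is defined by Fourier cutoffs. So we need to know, as that paper does, that lattice cutoffs give the same measure at fixed $\beta$ and $N$. Appendix A derives this known fact from the finite volume theory of the dynamical $\phi^4_3$ model. It follows the strategy of [CGW22, Section 6.4], and no novelty is claimed for it. No result of [CGW22] is assumed.

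### 1.1 Paper organisation

Section 2 defines the measures and states the classical inequalities. Section 3 proves Theorem 1.1 assuming Proposition 3.1, which describes the one-point functions. Section 4 proves that proposition. Appendix A compares the two cutoffs.

## 2 The model

Throughout, $\lambda=1/\beta\le1$. The letter $c$ denotes universal constants that may change from line to line. For a covariance kernel $C$, define the counterterm
$$\kappa(C)=-6\lambda C(0)+48\lambda^2\int C(x)^3\,dx .$$

Let $\rho\in C_c^\infty(\mathbb R^3;[0,1])$ be radial, decreasing and equal to $1$ near the origin. Let $\rho_K$ be the Fourier multiplier with symbol $\rho(\cdot/K)$. Under the Gaussian measure $\mu_N$ with covariance $(-\Delta+\eta)^{-1}$, the field $\phi_K=\rho_K\phi$ has a smooth covariance kernel $C^K$. Put
$$d\nu_{\beta,N,K}\propto\exp\Big(-\int_{\mathbb T_N}\lambda\phi_K^4+\big(\kappa(C^K)-2-\tfrac\eta2\big)\phi_K^2\,dx\Big)\,d\mu_N .$$
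This is the cutoff measure of [CGW22] with the Wick powers expanded. As $K\to\infty$, the law of $\phi_K$ converges weakly on the Besov–Hölder space $\mathcal C^{-1/2-\vartheta}$, for small $\vartheta>0$ [BG20]. The limit is, by definition, $\nu_{\beta,N}$.

### 2.1 Lattice approximation

Let $\varepsilon\le\frac12$ be a power of $2$ and let $\Lambda=(\varepsilon\mathbb Z/N\mathbb Z)^3$. We write $\int_Bf=\varepsilon^3\sum_{x\in B}f(x)$ and $|B|=\int_B1$. Norms, inner products and convolutions refer to this measure. The symbols $\nabla$ and $\Delta$ denote the usual difference operators.

Let $C_m$ be the kernel of $(-\Delta+m^2)^{-1}$ and set ${:}\phi^2{:}=\phi^2-C_1(0)$. For $a\in\mathbb R$ and $h\ge0$ define
$$\mathcal H_{a,h}(\phi)=\int_\Lambda\frac12|\nabla\phi|^2+\lambda\phi^4+\big(\kappa(C_1)-a\big){:}\phi^2{:}-h\phi .$$
Let $\nu^\varepsilon_{a,h}\propto e^{-\mathcal H_{a,h}}d\phi$, with expectation $\langle\cdot\rangle_{a,h}$. We omit $h$ when it is zero.

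**Proposition 2.1.** *For every $\beta\ge1$ and dyadic $N$ there are numbers $a^\varepsilon$ such that the law of $\mathfrak m_N$ under $\nu^\varepsilon_{a^\varepsilon}$ converges weakly, as $\varepsilon\to0$, to its law under $\nu_{\beta,N}$. They satisfy $\limsup_{\varepsilon\to0}|a^\varepsilon-2|\le c(\eta)/\beta$, where $c(\eta)$ depends only on $\eta$.*

*Proof.* See Appendix A. ∎

Let $\Gamma$ be the inverse of $-\Delta$ on functions of mean zero, extended by zero on constants. The eigenvalues of $-\Delta$ satisfy $\omega_k\ge4|k|^2/\pi^2$, for $k\in\frac{2\pi}N\mathbb Z^3\cap(-\frac\pi\varepsilon,\frac\pi\varepsilon]^3$. Hence, for $m\ge1$,
$$\begin{gathered}\Gamma(0)-C_1(0)\le\frac1{N^3}\sum_{k\ne0}\frac1{\omega_k(\omega_k+1)}\le c,\\ 0\le C_1-C_m\le\frac1{N^3}\sum_k\frac{m^2}{(\omega_k+1)(\omega_k+m^2)}\le cm .\end{gathered}\tag{2.1}$$

### 2.2 Correlation inequalities

The following results hold for every $\lambda>0$ and every value of the quadratic coefficient. In the first two, $a$ and $h\ge0$ may depend on the site. Semicolons denote cumulants.

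**Griffiths** [SG73]. Monomials in $\phi$ have non-negative covariances. Their expectations therefore increase with each $a(x)$ and each $h(x)$.

**GHS** [SG73]. For all sites $x,y,z$, distinct or not, $\langle\phi(x);\phi(y);\phi(z)\rangle_{a,h}\le0$. Therefore $\langle\phi(x);\phi(y)\rangle_{a,h}$ decreases with each $h(z)$.

**Lee–Yang** [SG73, N75]. For $B\subset\Lambda$, all zeros of $z\mapsto\langle e^{z\int_B\phi}\rangle_a$ are purely imaginary.

**Gaussian domination** [FSS76]. For every $g:\Lambda\to\mathbb R^3$, we have $\langle e^{\int g\cdot\nabla\phi}\rangle_a\le e^{\frac12\int|g|^2}$. The choice $g=\nabla\Gamma f$ gives
$$\langle e^{(f,\phi)}\rangle_a\le e^{\frac12(f,\Gamma f)}\qquad\text{if }\textstyle\int f=0.\tag{2.2}$$

**Skeleton inequalities** [BFS83a, BFS83b]. Let $S(x)=\langle\phi(0)\phi(x)\rangle_a$. Then
$$\langle\phi(x_1);\phi(x_2);\phi(x_3);\phi(x_4)\rangle_a=-24\lambda\int\prod_{i=1}^4S(x_i-y)\,dy+R(x_1,\dots,x_4),\tag{2.3}$$
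where
$$0\le R\le288\lambda^2\sum\iint S(x_i-y)S(x_j-y)\,S(y-z)^2\,S(x_k-z)S(x_l-z)\,dy\,dz .$$
The sum is over the three pairings $\{i,j\},\{k,l\}$ of $\{1,2,3,4\}$.

## 3 Surface order large deviation estimate

In Sections 3 and 4 we assume $\varepsilon\le\beta^{-1/2}$. All asymptotic notation refers to $\beta\to\infty$ and is **uniform in $N$ and $\varepsilon$**. The same applies to the phrase "for large $\beta$". Define
$$M(a,h)=\langle\phi(0)\rangle_{a,h},\qquad W(a)=\langle{:}\phi(0)^2{:}\rangle_a .$$
By Griffiths' inequality, both increase with $a$.

**Proposition 3.1.**

1. *Fix $a\in\mathbb R$ and $s,t>0$ with $t<4s^3-2as$. Then $M(a,t\sqrt\beta)<s\sqrt\beta$ for large $\beta$.*
2. *Fix $a>0$. Then $W(a)=(a/2+o(1))\beta$.*

*Proof.* See Section 4. ∎

These are the values predicted by minimising $\lambda x^4-ax^2-hx$.

### 3.1 Block averaging

Divide $\Lambda$ into unit blocks $\Box_i$, indexed by the vertices of the graph $\mathbb B_N=(\mathbb Z/N\mathbb Z)^3$, where $N\ge4$. We identify $A\subset\mathbb B_N$ with the union of its blocks. Put
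$$\bar\phi_i=\int_{\Box_i}\phi,\qquad Q_i=\int_{\Box_i}{:}\phi^2{:}\;-\;\bar\phi_i^{\,2}.$$
For an edge $e=\{i,i+e_j\}$, write $\nabla_e\bar\phi=\bar\phi_{i+e_j}-\bar\phi_i$.

**Lemma 3.2.** *Let $A\subset\mathbb B_N$, and let $F$ be a set of edges with signs $\omega_e=\pm1$. For $h\ge0$ and $t\in[0,1]$,*
$$\big\langle e^{-t\int_A{:}\phi^2{:}}\big\rangle_a\le e^{-tW(a-t)|A|},\qquad\big\langle e^{h\int_A\phi}\big\rangle_a\le e^{hM(a,h)|A|},\tag{3.1}$$
$$\big\langle e^{h\sum_{e\in F}\omega_e\nabla_e\bar\phi}\big\rangle_a\le e^{h^2|F|/2},\qquad\big\langle e^{t\sum_{i\in A}Q_i}\big\rangle_a\le e^{c|A|}.\tag{3.2}$$

*Proof.* For $0\le s\le t$, Griffiths' inequality gives
$$\frac d{ds}\log\big\langle e^{-s\int_A{:}\phi^2{:}}\big\rangle_a=-\int_A\langle{:}\phi^2{:}\rangle_{a-s\mathbf 1_A}\le-|A|\,W(a-t).$$
Integrating gives the first bound in (3.1). The second follows in the same way from $\langle\phi(x)\rangle_{a,s\mathbf 1_A}\le M(a,h)$ for $0\le s\le h$.

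For $e=\{i,i+e_j\}$ we have $\nabla_e\bar\phi=\int g_e\nabla_j\phi$, where $g_e=\varepsilon\sum_{0\le k<1/\varepsilon}\mathbf 1_{\Box_i+k\varepsilon e_j}$. Each $g_e$ has integral $1$, and the $g_e$ belonging to one direction sum to $1$. Thus $\sum_F\omega_e\nabla_e\bar\phi=\int g\cdot\nabla\phi$ for a vector field $g$ with $\int|g|^2\le|F|$. Gaussian domination gives the first bound in (3.2).

For the last bound, let $P$ be the orthogonal projection onto functions that vanish off $A$ and have mean zero on every block. Then $\sum_AQ_i=\|P\phi\|_2^2-|A|C_1(0)$. Set $T=P\Gamma P$. Since $P\le\mathbf 1_A$, (2.1) gives
$$\operatorname{Tr}T\le|A|\Gamma(0)\le|A|(C_1(0)+c).$$

If $f=Pf$, then $(f,\Gamma f)=\sup_u\{2(f,u)-\|\nabla u\|_2^2\}$. This supremum increases when the bonds between different blocks are deleted. So $T$ is bounded above by the direct sum of the inverse Neumann Laplacians of the blocks of $A$, acting on functions of mean zero. The non-zero Neumann eigenvalues of a block are
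$$\sum_{j=1}^34\varepsilon^{-2}\sin^2(\pi\varepsilon n_j/2)\ge4|n|^2,\qquad n\in\{0,\dots,\varepsilon^{-1}-1\}^3\setminus\{0\}.$$
By the min–max principle, $\|T\|\le\frac14$ and $\operatorname{Tr}T^2\le c|A|$.

Let $\xi$ be a standard Gaussian vector in $L^2(\Lambda)$. By (2.2),
$$\big\langle e^{t\|P\phi\|_2^2}\big\rangle_a=\mathbf E\big\langle e^{\sqrt{2t}(P\xi,\phi)}\big\rangle_a\le\mathbf E\,e^{t(\xi,T\xi)}=\det(1-2tT)^{-1/2}\le e^{t\operatorname{Tr}T+2t^2\operatorname{Tr}T^2}.$$
Multiplying by $e^{-t|A|C_1(0)}$ finishes the proof. ∎

### 3.2 Contour bounds

Fix $\delta\in(0,\frac18]$. Call a block *neutral* if $\bar\phi_i^{\,2}\le(1-\delta)\beta$, and let $\mathcal N$ be the set of neutral blocks. Let $\sigma_i\in\{\pm1\}$ be the sign of $\bar\phi_i$. Let $\partial\sigma$ be the set of edges whose endpoints have opposite signs.

**Proposition 3.3.** *Let $\tau=\delta^2\beta/250$. For $\beta$ large depending on $\delta$, and $|a-2|\le\delta/2$, every set of blocks $A$ and every set of edges $F$ satisfy*
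$$\nu_a^\varepsilon(A\subset\mathcal N)\le e^{-\delta^2\beta|A|/10},\qquad\nu_a^\varepsilon(F\subset\partial\sigma)\le e^{-2\tau|F|}.$$

*Proof.* Take $t=\delta/4$. Markov's inequality, Cauchy–Schwarz and Lemma 3.2 give
$$\begin{aligned}\nu^\varepsilon_a(A\subset\mathcal N)&\le e^{t(1-\delta)\beta|A|}\big\langle e^{-2t\int_A{:}\phi^2{:}}\big\rangle_a^{1/2}\big\langle e^{2t\sum_AQ_i}\big\rangle_a^{1/2}\\&\le\exp\Big(|A|\big[t(1-\delta)\beta-tW(2-\delta)+c\big]\Big).\end{aligned}$$
By Proposition 3.1, the square bracket equals $-\delta^2\beta/8+o(\beta)$. This proves the first bound.

Call an edge *steep* if $|\nabla_e\bar\phi|\ge\sqrt\beta$. Apply (3.2) with $h=\sqrt\beta$ and sum over the signs. This shows that $n$ given edges are all steep with probability at most $2^ne^{-\beta n/2}$.

Every edge of $\partial\sigma$ is steep or has a neutral endpoint. So if $F\subset\partial\sigma$, then at least $|F|/2$ edges of $F$ are steep, or at least $|F|/12$ of their endpoints are neutral. There are at most $2|F|$ endpoints. Summing over subsets gives, for $F\neq\emptyset$ and large $\beta$,
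$$\nu^\varepsilon_a(F\subset\partial\sigma)\le4^{|F|}\big(e^{-\beta|F|/4}+e^{-\delta^2\beta|F|/120}\big)\le e^{-2\tau|F|}.\qquad∎$$

### 3.3 The volume of the minority phase

Two edges are *adjacent* if they are sides of a common unit square. The connected components of $\partial\sigma$ are the *contours* of $\sigma$. Let $n(\sigma)$ be the number of vertices carrying the less frequent sign. For a set of edges $\gamma$, put
$$w(\gamma)=|\gamma|\min(|\gamma|/N,1).$$

**Lemma 3.4.** *Every $\sigma\in\{\pm1\}^{\mathbb B_N}$ satisfies $n(\sigma)\le4N\sum_\gamma w(\gamma)$, where the sum is over its contours.*

*Proof.* Let $\gamma$ be a contour with $|\gamma|<N/4$. Its endpoints lie in a box $J$ with at most $|\gamma|+1$ vertices per side. We may regard $J$, with one surrounding layer, as part of $\mathbb Z^3$.

Every unit square has an even number of sides in $\gamma$. Hence every closed path in $\mathbb Z^3$ uses edges of $\gamma$ an even number of times, and $\gamma$ is the edge boundary of a set $I_\gamma$. Since $\mathbb Z^3\setminus J$ is connected, we may take $I_\gamma\subset J$. A line parallel to $e_1$ that meets $I_\gamma$ contains at least two edges of $\gamma$ and at most $|\gamma|+1$ points of $I_\gamma$. Thus $|I_\gamma|\le|\gamma|^2=Nw(\gamma)$.

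Flip $\sigma$ on each of these sets in turn, and call the result $\sigma'$. Then $n(\sigma)\le n(\sigma')+\sum|I_\gamma|$. The set $\partial\sigma'$ is the union of the contours with $|\gamma|\ge N/4$, and these satisfy $|\gamma|\le4w(\gamma)$. It remains to show that $n(\sigma')\le N|\partial\sigma'|$.

Join each ordered pair of vertices by the path that adjusts the three coordinates in turn, using positive steps. Each edge lies on at most $N^4$ of these paths. At least $N^3n(\sigma')$ ordered pairs have opposite signs, and their paths meet $\partial\sigma'$. Hence $N^3n(\sigma')\le N^4|\partial\sigma'|$. ∎

### 3.4 Proof of the main result

*Proof of Theorem 1.1.* Let $\delta=(1-\zeta)/8$ and $|a-2|\le\delta/2$, and let $\beta$ be large. We bound the $\nu_a^\varepsilon$-probabilities of three events.

*A large minority.* Expand the product $\prod_\gamma\big(1+(e^{\tau w(\gamma)}-1)\big)$ over the contours of $\sigma$. Distinct contours are disjoint, so Proposition 3.3 gives
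$$\big\langle e^{\tau\sum_\gamma w(\gamma)}\big\rangle_a\le\exp\Big(\sum_{\gamma\text{ connected}}\big(e^{\tau w(\gamma)}-1\big)e^{-2\tau|\gamma|}\Big).$$
Each edge is adjacent to $12$ others, so there are at most $3N^3\,144^n$ connected sets of $n$ edges. For such a set, $e^{\tau w(\gamma)}-1\le\tau n^2N^{-1}e^{\tau n}$. The exponent is therefore at most
$$3N^2\sum_{n\ge1}144^n\tau n^2e^{-\tau n}\le N^2 .$$
By Lemma 3.4 and Markov's inequality,
$$\nu_a^\varepsilon\big(n(\sigma)\ge\delta N^3\big)\le e^{N^2-\tau\delta N^2/4}=e^{(1-\delta^3\beta/1000)N^2}.\tag{3.3}$$

*Many neutral blocks.* Summing the first bound of Proposition 3.3 over subsets of $\mathbb B_N$ gives
$$\nu_a^\varepsilon\big(|\mathcal N|\ge\delta N^3\big)\le2^{N^3}e^{-\delta^3\beta N^3/10}.\tag{3.4}$$

*Large fields.* Proposition 3.1 gives $M(a,\sqrt\beta)\le M(3,\sqrt\beta)\le2\sqrt\beta$. By (3.1) with $h=\sqrt\beta$ and the symmetry $\phi\mapsto-\phi$,
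$$\nu_a^\varepsilon\Big(\Big|\int_A\phi\Big|\ge5\delta\sqrt\beta N^3\text{ for some }A\subset\mathbb B_N\text{ with }|A|\le2\delta N^3\Big)\le2^{N^3+1}e^{-\delta\beta N^3}.\tag{3.5}$$

Suppose that none of these events occurs. Let $A$ consist of the neutral blocks and the blocks of minority sign, so that $|A|\le2\delta N^3$. Outside $A$, the averages $\bar\phi_i$ have a common sign and modulus at least $(1-\delta)\sqrt\beta$. Hence
$$|\mathfrak m_N|\ge\big((1-2\delta)(1-\delta)-5\delta\big)\sqrt\beta\ge\zeta\sqrt\beta .$$
Adding (3.3)–(3.5) gives, for $\beta$ large depending only on $\zeta$,
$$\nu_a^\varepsilon\big(|\mathfrak m_N|<\zeta\sqrt\beta\big)\le e^{-\delta^3\beta N^2/2048}=e^{-2^{-20}(1-\zeta)^3\beta N^2}.$$

If also $c(\eta)/\beta<\delta/2$, this bound applies to $a=a^\varepsilon$ from Proposition 2.1 for all small $\varepsilon$. The interval $(-\zeta\sqrt\beta,\zeta\sqrt\beta)$ is open, so the bound passes to the weak limit. ∎

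## 4 Estimates on one-point functions

This section proves Proposition 3.1. Adding $r\int(\phi-q)^2$ to $\mathcal H_{a,h}$ changes the parameters to $(a-r,h+2rq)$. Both parts of the proof follow such a line until it reaches the single-well regime, which we treat first.

### 4.1 The single-well model

For $m\ge1$, define $a_m$ by
$$\kappa(C_1)-a_m=\tfrac12m^2+\kappa(C_m).$$
Thus $\nu^\varepsilon_{a_m}$ is the model of mass $m$ with counterterms computed at that mass. Note that $a_1=-\frac12$.

We use the standard bounds on the Green function $C$ of mass $1$, on a lattice torus of mesh $\varepsilon\le1$ and side at least $1$:
$$0\le C(x)\le\frac{c\,e^{-|x|/c}}{\varepsilon+|x|},\qquad|\nabla C(x)|\le\frac{c\,e^{-|x|/c}}{(\varepsilon+|x|)^2}.$$
For $1\le p\le\frac52$ they imply
$$\|C\|_p+\int|x|C+\int|x|^{1/2}C^3\le c,\qquad\|C(\cdot-y)-C\|_1+\|C(\cdot-y)-C\|_2\le c|y|^{1/2}.\tag{4.1}$$
For the second estimate, use the bound on $C$ where $|x|\le4|y|$ and the bound on $\nabla C$ elsewhere.

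**Lemma 4.1.** *Let $\beta$ be large and $1\le m\le\sqrt\beta$. Put $S(x)=\langle\phi(0)\phi(x)\rangle_{a_m}$ and $\chi=\int S$. Then*
$$m^3\|S-C_m\|_1+\|S-C_m\|_\infty\le c\lambda.\tag{4.2}$$
*Moreover,*
$$|\chi^{-1}-m^2|+|2a_m+m^2|\le c\lambda m,\qquad|W(a_m)|\le cm,\qquad\|S\|_2\le c.\tag{4.3}$$

*Proof.* The substitution $\phi(x)=m^{1/2}\tilde\phi(mx)$ gives the model with mass $1$, coupling $\lambda/m$, mesh $m\varepsilon\le1$ and side $mN\ge1$. So it suffices to prove (4.2) for $m=1$ and small $\lambda$ on any such torus.

Let $E=S-C$ and $\|E\|=\|E\|_1+\|E\|_\infty$. Integration by parts gives
$$(-\Delta+1)E(x)=-4\lambda\langle\phi(x)^3\phi(0)\rangle-2\kappa(C)S(x).$$
Write $R(x)=R(x,x,x,0)$. By (2.3),
$$\langle\phi(x)^3\phi(0)\rangle=3S(0)S(x)-24\lambda(S^3*S)(x)+R(x),$$
$$0\le R\le864\lambda^2\big(S\cdot(S^2*S^2)\big)*S.$$
Inserting the value of $\kappa(C)$, we obtain
$$E=-12\lambda E(0)\,C*S+96\lambda^2\big[(S^3-C^3)*C+D\big]*S-4\lambda\,C*R,$$
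where $D=\int C(y)^3\big(C(\cdot-y)-C\big)\,dy$.

Suppose that $\|E\|\le1$. Then $\|S\|_p\le c$ for $1\le p\le\frac52$. By (4.1) and Young's inequality, each of the following is at most $c$:
$$\|C*S\|,\qquad\|S^3-C^3\|_1\le\|E\|_\infty\|S+C\|_2^2,$$
$$\|D*S\|\le\|D\|_1\|S\|_1+\|D\|_2\|S\|_2,\qquad\|S\cdot(S^2*S^2)\|_1\le\|S\|_{5/2}^5 .$$
So $\|E\|\le1$ implies $\|E\|\le c\lambda$. On a fixed lattice, $\|E\|$ is continuous in $\lambda$ and vanishes at $\lambda=0$. Hence $\|E\|\le c\lambda$ whenever $c\lambda<1$, which is (4.2).

By (2.1), $0\le\int(C_1^3-C_m^3)\le cm\|C_1\|_2^2$. Therefore $|\kappa(C_1)-\kappa(C_m)|\le c\lambda m$, which is the bound on $a_m$. The rest of (4.3) follows from (4.2), (2.1) and $\int C_m=m^{-2}$. ∎

Next we introduce a magnetic field. For $B\subset\Lambda$ let $X=\int_B\phi$, and put
$$L(z)=\log\langle e^{zX}\rangle_{a_m},\qquad v=\langle X^2\rangle_{a_m},\qquad u=-\langle X;X;X;X\rangle_{a_m}.$$
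The function $\langle e^{zX}\rangle_{a_m}$ is even and entire of order at most $\frac43$. By the Lee–Yang theorem and Hadamard's factorisation, $L(z)=\sum_j\log(1+\alpha_jz^2)$ with $\alpha_j>0$. Comparing coefficients gives $v=2\sum\alpha_j$ and $u=12\sum\alpha_j^2$. In particular $\alpha_j\le\sqrt u$. Hence, for $z\ge0$,
$$\frac{vz^2}2-\frac{uz^4}{24}\le L(z)\le\frac{vz^2}2,\qquad L'(z)=vz-\sum_j\frac{2\alpha_j^2z^3}{1+\alpha_jz^2}\le vz-\frac{uz^3}{6(1+\sqrt u\,z^2)}.\tag{4.4}$$

Let $f=S*\mathbf 1_B$. Integrating (2.3) over $B^4$ and using Young's inequality gives
$$24\lambda\big(1-36\lambda\|S\|_2^2\big)\int f^4\le u\le24\lambda\int f^4 .$$
Now $0\le f\le\chi$, $\int f=\chi|B|$ and $\int_Bf=v$. With Jensen's inequality on $B$, this yields
$$24\lambda(1-c\lambda)\,(v/|B|)^4\le u/|B|\le24\lambda\chi^4.\tag{4.5}$$

### 4.2 Upper bound on the magnetisation

*Proof of Proposition 3.1(1).* Put $q=s\sqrt\beta$, $h=t\sqrt\beta$ and $m=\sqrt\beta$. Let $r_*=a-a_m$, which is positive for large $\beta$, and let $H=h+2r_*q$.

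**Step 1: it suffices to show that $M(a_m,H)<q$.** For $0\le r\le r_*$, let $\langle\cdot\rangle$ be the expectation with parameters $(a-r,h+2rq)$. Put $y(r)=\langle\phi(0)\rangle$ and $k(r)=\int\langle\phi(0);\phi(x)\rangle\,dx$. The GHS inequality at the sites $0,x,x$ says that
$$\langle\phi(0);\phi(x)^2\rangle\le2y\,\langle\phi(0);\phi(x)\rangle.$$
Hence
$$y'=-\int\langle\phi(0);\phi(x)^2\rangle\,dx+2qk\ge-2k\,(y-q).$$
So $(y(r)-q)\exp(2\int_0^rk)$ is non-decreasing, and $y(r_*)<q$ implies $y(0)<q$.

**Step 2: restricting the field to a small cube.** Let $B$ be a lattice cube of side $\ell\in[\beta^{-2/5},2\beta^{-2/5}]$, and define $X,L,v,u$ as above. By GHS, covariances increase when the field is switched off outside $B$, or everywhere. Thus
$$|B|\,M(a_m,H)=\int_0^H\Big(\langle X;X\rangle_{a_m,z}+\Big\langle X;\int_{\Lambda\setminus B}\phi\Big\rangle_{a_m,z}\Big)dz\le L'(H)+H\big(\chi|B|-v\big).$$
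By (4.4),
$$M(a_m,H)\le\chi H-\frac{uH^3}{6|B|(1+\sqrt u\,H^2)}.\tag{4.6}$$

**Step 3: evaluating the bound.** By (4.3), $\chi=(1+o(1))/\beta$ and
$$H=q/\chi+h+2aq+O(1),\qquad\text{so that}\qquad\chi H=(1+o(1))\,q .$$

The cube is large compared with $1/m$. Indeed, by (4.2) and the rescaled form of (4.1),
$$0\le\chi|B|-v=\int_B\int_{\Lambda\setminus B}S(x-x')\le c\ell^2\int|x|C_m+|B|\,\|S-C_m\|_1\le c\chi|B|\Big(\frac1{m\ell}+\lambda\Big).$$
Hence $v/|B|=(1+o(1))\chi$, and (4.5) gives $u=(24+o(1))\lambda\chi^4|B|$.

The cube is also small enough that
$$\sqrt u\,H^2\le\sqrt{24\lambda\ell^3}\,(\chi H)^2=O\big(\sqrt{\beta\ell^3}\big)=o(1).$$
Substituting into (4.6), we find
$$M(a_m,H)\le\chi\big[H-(4+o(1))\lambda q^3\big]=q+\chi\sqrt\beta\,\big[t+2as-4s^3+o(1)\big].$$
The last bracket is negative for large $\beta$. ∎

### 4.3 The Wick square

*Proof of Proposition 3.1(2).* Define the pressure by
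$$p(a,h)=N^{-3}\log\frac{\int e^{-\mathcal H_{a,h}}d\phi}{\int e^{-\mathcal H_{-1/2,0}}d\phi},\qquad\text{so that}\qquad p(a,0)=\int_{-1/2}^aW(b)\,db .$$

**Step 1: upper bounds.** Fix $a\in\mathbb R$. Expanding (2.2) to second order gives $\langle(\phi(0)-\mathfrak m_N)^2\rangle_a\le\Gamma(0)$. By translation invariance and (2.1), $W(a)\le\langle\mathfrak m_N^2\rangle_a+c$.

By GHS, $M(a,\cdot)$ is concave on $[0,\infty)$, and it vanishes at $0$. Together with Griffiths' inequality, this gives for $h>0$
$$\langle\mathfrak m_N^2\rangle_a\le\langle\mathfrak m_N^2\rangle_{a,h}=M(a,h)^2+N^{-3}\partial_hM(a,h)\le M(a,h)^2+M(a,h)/h .$$
Given $s>\sqrt{\max(a,0)/2}$, choose $0<t<4s^3-2as$ and $h=t\sqrt\beta$. Part (1) gives $W(a)\le s^2\beta+s/t+c$. Letting $s$ decrease, we obtain
$$W(a)\le\tfrac12\max(a,0)\,\beta+o(\beta).\tag{4.7}$$
Since $W$ is increasing, upper Riemann sums then show that
$$p(a,0)\le\tfrac14a^2\beta+o(\beta)\qquad\text{for }a>0.\tag{4.8}$$

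**Step 2: the matching lower bound on the pressure.** Fix $a>0$ and let $q=\sqrt{a\beta/2}$. The function
$$G(r)=p(a-r,2rq)-rq^2$$
is convex by Hölder's inequality, and $G(0)=p(a,0)$.

Fix $m\ge1$, now independent of $\beta$, and put $r_m=a-a_m$ and $\theta_m=1+2a/m^2$. By (4.3) and the monotonicity of $W$,
$$r_m=a+\tfrac12m^2+o(1),\qquad2r_m\chi=\theta_m+o(1),\qquad p(a_m,0)=O(1).$$
Apply (4.4) and (4.5) with $B=\Lambda$, for which $v=\chi N^3$. They give
$$\tfrac12\chi h^2-\lambda(\chi h)^4\le p(a_m,h)-p(a_m,0)\le\tfrac12\chi h^2 .$$
At $h=2r_mq$ we have
$$\tfrac12\chi h^2-r_mq^2=r_mq^2(2r_m\chi-1)=\tfrac12a^2\theta_m\beta+o(\beta),\qquad\lambda(\chi h)^4=\tfrac14a^2\theta_m^4\beta+o(\beta).$$
Therefore
$$\tfrac14a^2(2\theta_m-\theta_m^4)-o(1)\le G(r_m)/\beta\le\tfrac12a^2\theta_m+o(1).\tag{4.9}$$

For fixed $m<m'$ and large $\beta$ we have $0<r_m<r_{m'}$. Convexity gives
$$G(0)\ge\frac{r_{m'}G(r_m)-r_mG(r_{m'})}{r_{m'}-r_m}.$$
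Use the lower bound in (4.9) at $m$ and the upper bound at $m'$. Let $\beta\to\infty$, then $m'\to\infty$, and finally $m\to\infty$. The result is
$$p(a,0)\ge\tfrac14a^2\beta-o(\beta).\tag{4.10}$$

**Step 3: differentiating.** For $0<a'<a$, the monotonicity of $W$ together with (4.8) and (4.10) gives
$$W(a)\ge\frac{p(a,0)-p(a',0)}{a-a'}\ge\frac{a+a'}4\,\beta-o(\beta).$$
Let $a'\uparrow a$ and combine with (4.7). ∎

## Appendix A Lattice and Fourier cutoffs

This appendix proves Proposition 2.1. All limits here are taken at fixed $\beta$ and $N$.

### A.1 Results on the dynamical model

Let $\xi$ be space-time white noise on $\mathbb T_N$ and let $\tilde\xi$ be a mollification of it. For $m>0$ put $\mathcal L=\partial_t-\Delta+m^2$, and let $\mathcal L^{-1}$ denote the stationary solution operator. Set
$$X=\sqrt2\,\mathcal L^{-1}\tilde\xi,\qquad c_1=\mathbf EX^2,\qquad Z=X^2-c_1,\qquad c_2=\mathbf E[Z\,\mathcal L^{-1}Z].$$
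Consider the equation
$$(\partial_t-\Delta)\Phi=-4\lambda\Phi^3+(2a+12\lambda c_1-144\lambda^2c_2)\Phi+\sqrt2\,\tilde\xi.\tag{A.1}$$
We use two published results, rescaled to this normalisation.

**(D1)** As the mollification is removed, the solutions of (A.1) converge to a Markov process on $\mathcal C^{-1/2-\vartheta}$ that does not depend on the mollifier [H14, CC18]. This process does not explode [MW17, Theorem 1.1]. It has a unique invariant measure [HSc22, Corollary 1.9], which we call $\mu(N,\lambda,m,a)$.

**(D2)** On the unit torus, the Gibbs measures of the nearest-neighbour discretisations of (A.1) converge weakly to this invariant measure as the dyadic mesh tends to zero [HSt22, Theorem 2.2]. The lattice constants replacing $c_1,c_2$ are those of [HM18, Theorem 1.1 and Section 7]. They do not depend on $\lambda$ or $a$.

We also need an identity for $c_2$. On the lattice, let $G_t(x)=\mathbf E[X(t,x)X(0,0)]$. For $t>0$ the kernel of $\mathcal L^{-1}$ is $-\partial_tG_t$. By Wick's theorem,
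$$c_2=2\int_0^\infty\!\!\int(-\partial_tG_t)\,G_t^2\,dx\,dt=\frac23\int G_0^3,\qquad\text{so}\qquad12\lambda c_1-144\lambda^2c_2=-2\kappa(G_0).\tag{A.2}$$
The same computation applies in the continuum with $\tilde\xi=\rho_K\xi$, provided that $c_2$ is defined as $\mathbf E[Z\,\rho_K^2\mathcal L^{-1}Z]$.

### A.2 The Fourier cutoff

**Lemma A.1.** $\nu_{\beta,N}=\mu(N,\lambda,\sqrt\eta,2)$.

*Proof.* Take $m^2=\eta$ and $\tilde\xi=\rho_K\xi$. Put $\Pi=\rho_K^2$, $g=4\lambda$, $b=4+\eta$ and $c_2=\mathbf E[Z\,\Pi\mathcal L^{-1}Z]$. By (A.2), the law of $\phi_K$ under $\nu_{\beta,N,K}$ is invariant for the finite-dimensional Langevin equation
$$\mathcal L\Psi=\Pi\big[-g\Psi^3+(b+3gc_1-9g^2c_2)\Psi\big]+\sqrt2\,\rho_K\xi.\tag{A.3}$$

We show that solutions of (A.3) converge in probability to the process in (D1) whenever their initial data converge. Skorokhod's representation theorem then shows that $\nu_{\beta,N}$ is invariant for that process, and uniqueness gives the lemma. Without $\Pi$, this convergence is (D1), so we track the effect of $\Pi$ on its proof.

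Write $\prec,\circ,\succ$ for Bony's products and $\|\cdot\|_s$ for the norm of $\mathcal C^s$. For $\alpha\in(0,1)$ and $\vartheta\in[0,1]$,
$$\|(1-\Pi)f\|_{s-\vartheta}\lesssim K^{-\vartheta}\|f\|_s,\qquad\|\Pi(u\prec f)-u\prec\Pi f\|_{s+\alpha-\vartheta}\lesssim K^{-\vartheta}\|u\|_\alpha\|f\|_s.\tag{A.4}$$
The first bound holds because $1-\Pi$ is uniformly bounded on $L^\infty$ and kills frequencies $\ll K$. In the second, the $j$-th Littlewood–Paley term vanishes for $2^j\gg K$. Otherwise the mean value theorem bounds it by a multiple of $K^{-1}2^{j(1-\alpha-s)}\|u\|_\alpha\|f\|_s$.

*The diagrams.* Let $Y=\Pi\mathcal L^{-1}(X^3-3c_1X)$ and $U=\Pi\mathcal L^{-1}Z$. Consider
$$X,\qquad Z,\qquad Y,\qquad X\circ Y,\qquad U\circ Z-c_2,\qquad Y\circ Z-3c_2X.$$
Without $\Pi$, these converge as continuous functions of time, with spatial regularities just below $-\frac12,-1,\frac12,0,0,-\frac12$ respectively. In addition, $Y$ converges in $C^{1/8}_t\mathcal C^{1/4-\vartheta}$. The proof bounds the Fourier kernels of their Wiener chaos components [CC18, MWX17].

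Inserting $\Pi$ multiplies these kernels by a factor in $[0,1]$ that tends pointwise to $1$. So dominated convergence gives the same limits for every component that does not involve $c_2$. Two components do involve $c_2$.

- The mean of $U\circ Z-c_2$ is zero by the definition of $c_2$.
- The first chaos of $Y\circ Z-3c_2X$ acquires one extra term. At frequency $k$, it comes from the difference $\Pi(k+k')-\Pi(k')$, where $k'$ is the sum of the two contracted frequencies.

The extra term multiplies $\hat X(k)$ by at most a constant times
$$\sum_{k'}(1+|k'|)^{-3}\,|\Pi(k+k')-\Pi(k')| .$$
We have $|\Pi(k+k')-\Pi(k')|\lesssim\min(1,|k|/|k'|)$. Hence this sum is $O(\log(2+|k|))$ uniformly in $K$, and it tends to zero for each $k$. The extra term therefore vanishes in $\mathcal C^{-1/2-\vartheta}$, and all six limits are unchanged.

*The fixed point.* Write $\Psi=X+u$ with $u=-gY+v+w$ and $v(0)=0$. Then (A.3) becomes
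$$\begin{aligned}\mathcal Lv&=-3g\,\Pi(u\prec Z),\\ \mathcal Lw&=\Pi\Big[b(X+u)-gu^3-3g\big(Xu^2+u\succ Z+(w+\mathrm{com})\circ Z\big)\\&\qquad\quad+3g^2(Y\circ Z-3c_2X)+9g^2\big((u\prec U)\circ Z-c_2u\big)\Big].\end{aligned}$$
Here $\mathrm{com}=v+3g\,u\prec U$. If $\mathcal I$ denotes the Duhamel integral from time $0$, then
$$\mathrm{com}=-3g\,\Pi\big[\mathcal I(u\prec Z)-u\prec\mathcal L^{-1}Z\big]-3g\big[\Pi(u\prec\mathcal L^{-1}Z)-u\prec\Pi\mathcal L^{-1}Z\big].$$

For $\Pi=1$ this is the system of [MW17, Section 1], written with massive stationary diagrams. By the proof of [MW17, Theorem 2.1], its solution map is a contraction on a ball for short times. It depends continuously on the diagrams and on the initial datum in $\mathcal C^{-3/5}$. The norm on the ball controls $v\in\mathcal C^{1/2+2\vartheta}$, $w\in\mathcal C^{1+2\vartheta}$ and their time increments, with weights at $t=0$. The term $\mathrm{com}$ is estimated in $\mathcal C^{1+2\vartheta}$.

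Our map differs from that one in two ways.

- It contains factors $\Pi$. By (A.4), removing one costs $O(K^{-\vartheta})$ and $\vartheta$ derivatives. This loss is allowed for small $\vartheta$, because the inequalities between the exponents in that proof are strict.
- It contains the last bracket in $\mathrm{com}$. By (A.4), this bracket has $\mathcal C^{1+2\vartheta}$ norm $O\big(K^{-\vartheta}\|u\|_{1/2-\vartheta}\|\mathcal L^{-1}Z\|_{1-\vartheta}\big)$.

So the maps are contractions uniformly in $K$ and converge on the ball. Their fixed points therefore converge. The limit does not explode, so restarting extends the convergence to every bounded time interval. ∎

### A.3 Matching the constants

*Proof of Proposition 2.1.* First take $N=m=1$. The constants in [H14, HM18] are given by the same integrals as $c_1,c_2$, with a truncated heat kernel in place of the kernel of $\mathcal L^{-1}$. In the parabolic distance, both kernels are $O(\|z\|^{-3})$ and their difference is $O(\|z\|^{-1})$. The integrands thus differ by $O(\|z\|^{-4})$, which is integrable, and the constants differ by $O(1)$. By (D2) and (A.2), $\mu(1,\lambda,1,a)$ is a limit of lattice measures with quadratic coefficient $\kappa(C_1)-a+O(\lambda+\lambda^2)$, for every $\lambda>0$.

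Rescaling $\mathbb T_N$ to $\mathbb T_1$ multiplies $\lambda$ and $m$ by $N$, and multiplies quadratic coefficients by $N^2$. It preserves dyadic meshes when $N$ is dyadic. Hence, for $m=1/N$, the measure $\mu(N,\lambda,m,a)$ is a limit of lattice measures with quadratic coefficient
$$\kappa(C_m)-a+O(\lambda/N+\lambda^2).\tag{A.5}$$
The implied constant is universal.

Now change $m$ to $m'$. By dominated convergence, the changes in $c_1$ and $c_2$ tend to the continuum values of $(C_{m'}-C_m)(0)$ and $\frac23\int(C_{m'}^3-C_m^3)$. This holds both on the lattice and for mollified noise. Both sides of the comparison therefore shift by the same amount in the limit. So (A.5) holds for every $m$, up to an error that vanishes with $\varepsilon$.

Take $m=\sqrt\eta$ and $a=2$, and apply Lemma A.1. The computation of $\kappa(C_1)-\kappa(C_m)$ in Lemma 4.1 gives $|\kappa(C_{\sqrt\eta})-\kappa(C_1)|\le c(\eta)\lambda$, uniformly in $N$ and $\varepsilon$. Thus (A.5) equals $\kappa(C_1)-a^\varepsilon$ with $\limsup_{\varepsilon\to0}|a^\varepsilon-2|\le c(\eta)\lambda$. Since $\mathfrak m_N$ is a continuous linear functional, its laws converge. ∎
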